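\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}

\title{Jet schemes and arc spaces of equisingular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
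We determine how the irreducible components of the spaces of jets and of arcs centered at an isolated complex singularity can vary in a family with a simultaneous embedded resolution. The parameters for which a given stratum of the resolution yields a component form a Zariski open set, and every closed set occurs as the locus where a component is lost. In particular, the graph of the components of the jet schemes is not an equisingularity invariant, already for curves, normal surfaces and hypersurfaces in $\C^4$. In every dimension $d\geq4$, we construct Whitney equisingular families of isolated hypersurface singularities for which the Nash map is bijective on the general fiber and is not surjective on the special fibers.
\end{abstract}

\section{Introduction}

To every irreducible component of the space of arcs through a singular point, Nash \cite{N} attached a divisor which is seen on all resolutions, and he asked whether all these essential divisors are obtained in this way. This is so for toric varieties \cite{IK} and for surfaces \cite{FBP}, but not in general in dimension at least three \cite{IK}, \cite{dF}, \cite{JK}. There are sufficient conditions for a divisor to be in the image of the Nash map \cite{LR}, \cite{dFD}, and one would like to recognize this image on a resolution. The parallel problem of reading the irreducible components of the jet schemes on an embedded resolution goes back to Ein, Lazarsfeld and Musta\c t\u a \cite{ELM}; see also \cite{BBLBP}, \cite{dB}.

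In the classical cases the answer involves only discrete data. For a normal surface, the inclusions between the families of arcs attached to the exceptional curves depend only on the resolution graph \cite{FB}. For a local complete intersection, the irreducibility of the jet schemes is a condition on discrepancies \cite{Mu}. Mourtada organized the components of all the jet schemes in a weighted graph, which he computed from the semigroup for a plane branch \cite{Mo1}, and from the Hirzebruch--Jung continued fraction for a normal toric surface \cite{Mo2}. Quasi-ordinary surfaces are treated in \cite{CM}.

Any general answer of this kind would be constant in a family of singularities which are resolved simultaneously. Leyton-\'Alvarez \cite{LA1} asked how the jet schemes and the image of the Nash map vary in such a family, and gave partial answers in \cite{LA1}, \cite{LA2}. In this article we answer this question for the irreducible components, in the case of isolated singularities. We call a family equisingular if it has a simultaneous embedded resolution (definition \ref{equi}).

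We first prove that a family of jets or of arcs which is a component for one value of the parameter remains a component on a Zariski neighborhood of this value (theorem \ref{open}). So the number of components is lower semicontinuous.

We then prove that there is no further restriction on the locus where a component is lost. For jet schemes, every closed subset of a smooth affine base is such a locus, for an equisingular family of complete intersections defined over a neighborhood of it (theorem \ref{jets}). The simplest example is
\begin{equation}\label{first}
F(x_1,x_2,x_3)\,(x_1^2+x_2^2+x_3^2+b\,w_1^3)^3+Q(x_1,x_2,x_3,w_1)=0,
\end{equation}
where $F$ and $Q$ are general forms of degrees $6$ and $18$ and $b$ is small. The scheme of $17$-jets centered at the origin has $15$ irreducible components for $b\neq0$ and $14$ for $b=0$.

Our main result concerns arcs: \emph{every closed set is the locus where the Nash map fails to be bijective, in an equisingular family of isolated hypersurface singularities} (theorem \ref{nash}). Such families exist in every dimension $d\geq4$, and they are Whitney equisingular. If we let the form $Q$ in (\ref{first}) depend on one more variable $w_2$, we get hypersurfaces of $\C^5$ which all have $33$ essential divisors. They have $33$ families of arcs for $b\neq0$, and only $15$ for $b=0$. The number of families of arcs can also jump among rational singularities (corollary \ref{rat}).

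Thus neither of the two problems has a general solution in terms of data which are preserved when the resolution is deformed, such as its dual complex, multiplicities, discrepancies, intersection numbers or topology. We do not settle whether jumps occur for the jet schemes of subvarieties of $\C^3$, or for the arc spaces of threefolds.

The article is organized as follows. Section two fixes the notations on jets, arcs and families. The openness theorem is proved in section three. In section four we construct the families and compute the relevant jet scheme, and in section five we determine their Nash maps.

\section{Jet schemes and equisingular families}

\subsection{Jet schemes and the Nash map}

We work over $\C$. The $m$-th jet scheme $X_m$ and the arc space $X_\infty$ of a scheme $X$ of finite type parametrize the morphisms from $\Spec\C[t]/(t^{m+1})$ and from $\Spec\C[[t]]$ to $X$. We write $\Psi_m:X_\infty\to X_m$ for the truncation. If $0\in X\subset\A^e$, then $X_m^0$ and $X^0_\infty$ denote the jets and the arcs centered at $0$. A cylinder in $\A^e_\infty$ is the inverse image of a constructible subset of some $\A^e_m$, and its codimension is that of this subset.

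Let $X$ be reduced with $0$ as its only singular point. A resolution $W\to X$ is always assumed to be an isomorphism over $X\setminus0$. For a prime divisor $E\subset W$ over $0$, let $N_E\subset X_\infty^0$ be the closure of the image of the set of arcs of $W$ centered on $E$. It is irreducible, and the order of a function along its generic arc is $\ord_E$. Hence
\begin{equation}\label{val}
N_E\subset N_{E'}\quad\Longrightarrow\quad \ord_{E'}\varphi\leq\ord_E\varphi\ \text{ for all }\varphi\in\cO_{X,0},
\end{equation}
a standard way of separating these sets (see \cite{P}). If the fiber of $W$ over $0$ is a divisor, then $X^0_\infty$ is the union of the $N_E$, where $E$ runs over its components.

We say that $E$ is a \emph{Nash divisor} if $N_E$ is an irreducible component of $X^0_\infty$. It is \emph{essential} if its center on every resolution is an irreducible component of the fiber over $0$. Nash divisors are essential \cite{N}, \cite{IK}, and the Nash map is the resulting injection from the components of $X_\infty^0$ to the essential divisors.

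We will use two results on Nash divisors. The first is that a non-uniruled divisor over $0$ is a Nash divisor \cite{LR}. The second is Reguera's curve selection lemma \cite{R}: if $E$ is not a Nash divisor, there are a field $K$ and a morphism $\Spec K[[s]]\to X^0_\infty$ which sends the closed point to the generic point of $N_E$ and the generic point outside $N_E$.

\subsection{Equisingular families}

Let $B$ be a smooth irreducible variety and $\cU\subset\A^e\times B$ an open neighborhood of $\{0\}\times B$. A family of isolated singularities is a closed subscheme $\cX\subset\cU$ containing $\{0\}\times B$, flat over $B$ and smooth over $B$ outside $\{0\}\times B$, whose fibers $X_b$ are reduced of pure dimension $d\geq1$ and singular at $0$. We set $c=e-d$.

\begin{defi}\label{equi}
The family is equisingular if there is a sequence of blow-ups $\pi:\cY\to\cU$, beginning with that of $\{0\}\times B$, whose centers are smooth over $B$ and lie above $\{0\}\times B$, such that:
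\begin{enumerate}
\item the exceptional divisor $D=\sum D_i$ has simple normal crossings relative to $B$;
\item the strict transform $\cW$ of $\cX$ is smooth over $B$ and, in each fiber, is transversal to all the intersections of the $D_i$;
\item $I_{\cX}\cO_{\cY}=I_{\cW}\cdot\cO_{\cY}(-\sum a_iD_i)$ for some integers $a_i$.
\end{enumerate}
\end{defi}

These conditions are preserved by base change. The intersections of the $D_i$ with each other and with $\cW$ are smooth and proper over $B$. After a finite \'etale base change, their connected components therefore have connected fibers. We then say that the resolution is \emph{split}. In this case the components $E$ of $D\cap\cW$ correspond bijectively to the exceptional divisors $E_b$ of each resolution $W_b\to X_b$, and we write $N_E(b)$ for $N_{E_b}$.

\begin{rem}\label{whit}
An equisingular family of hypersurfaces is $\mu^*$-constant. Indeed, the Euler characteristics of the strata of the resolution do not depend on $b$, so neither does the Milnor number, by A'Campo's formula \cite{A}. Given two parameters, Bertini's theorem shows that $\pi$ induces a simultaneous embedded resolution of a general linear section through $0$, over a Zariski open subset of $B$ containing both. So the same argument applies to the sections. By \cite{T}, the family is Whitney equisingular along $\{0\}\times B$, and in particular its embedded topological type is constant.
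\end{rem}

\section{Components of jet schemes and arc spaces in a family}

In this section $\cX$ is an equisingular family with a split resolution. We begin with the jet schemes, where only the semicontinuity of the dimension is needed.

Let $\cY'\to\cY$ be the blow-up of $\cW$. On $\cY'$, the ideal of $\cX$ defines a divisor $\sum a_iD_i$ with relative simple normal crossings; we now count the divisor above $\cW$ among the $D_i$. Let $\sum k_iD_i$ be the relative canonical divisor of $\cY'\to\cU$. A \emph{contact type} $\nu$ consists of a connected component $Z$ of some $\bigcap_{i\in I}D_i$, lying above $\{0\}\times B$, and of positive integers $\nu_i$, $i\in I$. Let $C_\nu(b)\subset\A^e_\infty$ be the image of the set of arcs of $Y'_b$ centered on $Z$ which have order $\nu_i$ along $D_i$ for $i\in I$, and order $0$ along the other $D_i$.

By \cite{ELM}, the $C_\nu(b)$ are disjoint irreducible cylinders of codimension $c(\nu)=\sum\nu_i(k_i+1)$. The arcs centered at $0$ which have a given finite order along $X_b$ form the union of the finitely many $C_\nu(b)$ for which $\sum\nu_ia_i$ is this order. Since $(X_b)_\infty$ contains no nonempty cylinder of $\A^e_\infty$, every component of $(X_b)^0_m$ is the closure of $\Psi_m(C_\nu(b))$ for a unique $\nu$ such that $\overline{C_\nu(b)}$ is a component of $\Psi_m^{-1}((X_b)^0_m)\subset\A^e_\infty$. We say that such a $\nu$ \emph{gives a component} of $(X_b)_m^0$.

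\begin{prop}\label{openjet}
The set of $b\in B$ such that $\nu$ gives a component of $(X_b)^0_m$ is Zariski open.
\end{prop}
\begin{proof}
We may assume that $\sum\nu_ia_i>m$. Then $\nu$ gives a component if and only if $(X_b)^0_m$ has codimension at least $c(\nu)$ in $\A^e_m$ at some point of $\Psi_m(C_\nu(b))$. Indeed, if $\nu$ gives a component we take a point which lies on no other one. Conversely, a component containing $\Psi_m(C_\nu(b))$ passes through the given point, so that its inverse image has codimension at least $c(\nu)$ and equals $\overline{C_\nu(b)}$.

For $l\geq\max(m,\nu_i)$, the relative $l$-jets of $\cY'/B$ of contact type $\nu$ form a smooth $B$-scheme, which maps to the relative scheme of $m$-jets of $\cX/B$ centered at $0$. By the semicontinuity of the fiber dimension, the above condition defines an open subset of it. Its image in $B$ is open.
\end{proof}

The arc space of a singular variety has no such dimension theory. We will replace it by a relative version of the finite dimensional model of Drinfeld \cite{Dr}. We need Newton's lemma in the following form.

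\begin{lem}\label{newton}
Let $K$ be a field and let $\Phi$ be a system of $r$ power series in $r$ variables $\eta$ over $K[[t]]$. Let $J$ be its Jacobian matrix at $\eta=0$ and suppose that $a=\ord_t\det J<\infty$. If $J^{-1}\Phi(0)\equiv0\bmod t^{j}$ with $j>a$, then $\Phi$ has a zero $\eta\equiv0\bmod t^j$, and this is its only zero of order $>a$.
\end{lem}
\begin{proof}
The map $\eta\mapsto\eta-J^{-1}\Phi(\eta)$ is a $t$-adic contraction of $t^{a+1}K[[t]]^r$ which preserves $t^jK[[t]]^r$.
\end{proof}

\begin{prop}\label{openarc}
If $E_{b_0}$ is a Nash divisor, then so is $E_b$ for all $b$ in a Euclidean neighborhood of $b_0$.
\end{prop}
\begin{proof}
We may assume that $B$ is affine. Choose polynomials $f=(f_1,\ldots,f_c)$ with coefficients in $\cO(B)$ vanishing on $\cX$, and linear coordinates $(x,y)\in\A^d\times\A^c$, such that the determinant $\Delta$ of $J=\partial f/\partial y$ does not vanish along the generic arc of $N_E(b_0)$. This arc then lies on only one irreducible component of $\{f=0,\ b=b_0\}$, the closure of a component of $X_{b_0}$. Since $E_{b_0}$ is a Nash divisor, there is a polynomial $P$ in the coefficients of an arc, not identically zero on $N_E(b_0)$, with the following property:
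\begin{equation}\label{sep}
\text{an arc of $\{f=0,\ b=b_0\}$ centered at $0$ with $P\neq0$ lies in $N_E(b_0)$.}
\end{equation}

Take relative \'etale coordinates $\sigma_1,\ldots,\sigma_d$ on $\cW$, centered at a general point of $E_{b_0}$, with $E=\{\sigma_1=0\}$. For $u\in\C[[t]]^d$ with $u_1(0)\neq0$ and $u_2(0),\ldots,u_d(0)$ small, let $\gamma_{b,u}=(x_{b,u},y_{b,u})$ be the image in $X_b$ of the arc $\sigma=(tu_1,u_2,\ldots,u_d)$. These arcs are Zariski dense in $N_E(b)$. Let $R_{b,u}(t)$ be the $d\times d$ matrix $\partial x_{b,u}/\partial u$.

Choose a polynomial vector $u_0$ such that $P(\gamma_{b_0,u_0})\neq0$ and such that the orders
\[
\varepsilon=\ord_t\Delta(\gamma_{b_0,u_0}),\qquad \kappa=\ord_t\det R_{b_0,u_0}
\]
take their generic values, which are finite and minimal. Fix $m>2\kappa+\varepsilon$ such that $P$ depends only on the arc modulo $t^m$, and set
\[
\delta=(m+2\varepsilon)d-\kappa .
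\]
Let $S$ be the $B$-scheme of finite type whose fiber $S_b$ parametrizes the triples $(q,x,y)$, where $q\in\C[t]$ is monic of degree $\varepsilon$, $x\in(\C[t]/t^mq^2)^d$ and $y\in(\C[t]/t^mq)^c$, such that $x(0)=y(0)=0$ and
\[
\Delta(x,y)\equiv0\bmod q,\qquad f(x,y)\equiv0\bmod t^mq,\qquad (\adj J\cdot f)(x,y)\equiv0\bmod t^mq^2 .
\]
In view of the first two congruences, the third does not depend on the representative of $y$. The arc $\gamma_{b_0,u_0}$ and $q=t^\varepsilon$ define a point $s_0\in S_{b_0}$.

\medskip
\textbf{Step 1: the dimension of $S_{b_0}$ at $s_0$ is at most $\delta$.}
Represent $x$ and $y$ by their remainders. On a Zariski neighborhood of $s_0$ we have $P\neq0$, and the polynomial $\Delta(x,y)/q$ does not vanish at $t=0$. For a point of this neighborhood put $a=\ord_tq=\ord_t\Delta(x,y)$. Then $J^{-1}f\equiv0\bmod t^{m+a}$. By lemma \ref{newton} there is an arc $(x,\tilde y)$ of $\{f=0\}$ with $\tilde y\equiv y\bmod t^{m+a}$. It lies in $N_E(b_0)$ by (\ref{sep}), and $\Delta$ has order $a$ along it. Hence $a\geq\varepsilon$, that is $q=t^\varepsilon$.

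The neighborhood thus consists of truncations $(x\bmod t^{m+2\varepsilon},\ y\bmod t^{m+\varepsilon})$ of arcs of $N_E(b_0)$. The dimension of the set of these truncations is the generic rank of the differential of the truncation of $\gamma_{b_0,u}$ with respect to $u$. A variation $\dot u$ gives $\dot x=R\dot u$ and $J\dot y=-(\partial f/\partial x)\dot x$. So $\dot y\bmod t^{m+\varepsilon}$ is determined by $\dot x\bmod t^{m+2\varepsilon}$, and the rank is that of $R$ on $(\C[t]/t^{m+2\varepsilon})^d$, namely $\delta$.

\medskip
\textbf{Step 2: the arcs $\gamma_{b,u}$ give at least $\delta$ parameters in $S_b$.}
Choose a small closed disc in the $t$-plane on which $\gamma_{b_0,u_0}$ converges, and on which $\Delta(\gamma_{b_0,u_0})$ and $\det R_{b_0,u_0}$ vanish only at $0$. Let $b$ be near $b_0$, and let $u$ be near $u_0$ among the polynomial vectors of degree at most $\max(\deg u_0,m+2\varepsilon)$. Then $\Delta(\gamma_{b,u})$ has $\varepsilon$ zeros in the disc and $\det R_{b,u}$ has $\kappa$ zeros, counted with multiplicity. Let $q=q_{b,u}$ be the monic polynomial whose roots are the former. By Weierstrass division we get a holomorphic map
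\[
s(b,u)=(q,\ x_{b,u}\bmod t^mq^2,\ y_{b,u}\bmod t^mq)\in S_b,\qquad s(b_0,u_0)=s_0 .
\]
A variation $\dot u$ in the kernel of the differential of $s(b,\cdot)$ has $\dot q=0$, and hence $R\dot u\equiv0\bmod t^mq^2$. The variations $\dot u$ fill $(\C[t]/t^mq^2)^d$, and the cokernel of $R$ on this module has length at most $\kappa$. So $s(b,\cdot)$ has rank at least $\delta$ everywhere.

\medskip
\textbf{Step 3: if $E_b$ is not a Nash divisor, there is one more parameter.}
Let $\Xi$ be the closure of the set of reductions modulo $t^m$ of the arcs of $N_E(b)$. Let $\Sigma\subset S_b$ be the closed set of points whose reduction modulo $t^m$ is in $\Xi$. It contains all the $s(b,u)$. We claim that, for general $u$, the point $s(b,u)$ lies in the closure of $S_b\setminus\Sigma$.

Let $\varepsilon_b\leq\varepsilon$ and $\kappa_b\leq\kappa$ be the orders of $\Delta$ and $\det R$ along the generic arc $\gamma$ of $N_E(b)$. Over any field, an arc $(x',y')$ of $X_b$ which is congruent to $\gamma$ modulo $t^m$ belongs to $N_E(b)$. Indeed, since $m-\kappa>\kappa$, lemma \ref{newton} allows us to change the lift of $\gamma$ to $W_b$ by terms of order at least $m-\kappa$ so that its $x$-part becomes $x'$. Since $m-\kappa>\varepsilon$, its $y$-part is then $y'$, by the uniqueness in the same lemma.

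The curve selection lemma gives a deformation $\gamma_s$ of $\gamma$ over $K[[s]]$, centered at $0$, whose generic member is not in $N_E(b)$. The reduction modulo $t^m$ of this member specializes to the generic point of $\Xi$. If it were in $\Xi$ it would be this generic point, which we have just excluded.

Define $\Sigma'\subset S'$ in the same way as $\Sigma\subset S_b$, with $\varepsilon_b$ in place of $\varepsilon$. The Weierstrass polynomial of $\Delta(\gamma_s)\in K[[s,t]]$ and the remainders of $\gamma_s$ form a $K[[s]]$-point of $S'$ whose generic point is not in $\Sigma'$. So the closure of $S'\setminus\Sigma'$ contains the point defined by $t^{\varepsilon_b}$ and $\gamma$, and hence also the point $s'$ defined by $t^{\varepsilon_b}$ and $\gamma_{b,u}$.

For general $u$ we have $q_{b,u}=t^{\varepsilon_b}q'$ with $q'(0)\neq0$. Take a sequence $(q_i,x_i,y_i)\in S'\setminus\Sigma'$ converging to $s'$. For large $i$, the polynomials $tq_i$ and $q'$ are coprime. By the Chinese remainder theorem we can glue $(q_i,x_i,y_i)$ to $(q',\ x_{b,u}\bmod q'^2,\ y_{b,u}\bmod q')$. This gives points of $S_b\setminus\Sigma$, with first entry $q_iq'$, which converge to $s(b,u)$. The claim follows.

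By step 2, the frontier of $S_b\setminus\Sigma$ has dimension at least $\delta$ at such a point $s(b,u)$. Therefore $S_b$ has dimension at least $\delta+1$ there. By step 1 and the semicontinuity of the fiber dimension of $S\to B$, this is impossible for $(b,u)$ near $(b_0,u_0)$.
\end{proof}

\begin{theo}\label{open}
In an equisingular family with a split resolution, the set of $b$ such that $E_b$ is a Nash divisor, and the set of $b$ such that $\nu$ gives a component of $(X_b)_m^0$, are Zariski open. In any equisingular family, the number of irreducible components of $(X_b)^0_m$, $1\leq m\leq\infty$, is lower semicontinuous for the Zariski topology.
\end{theo}
\begin{proof}
Let $U$ be the first set. It is the union over $m$ of the sets $U_m$ of those $b$ for which the image in $(X_b)_m$ of the $m$-jets of $W_b$ centered on $E_b$ is not in the closure of the image of those centered on the other exceptional divisors. Each $U_m$ is constructible \cite[9.5.3]{EGA}. Suppose that $U$ meets an irreducible component $T$ of the Zariski closure of $B\setminus U$. By proposition \ref{openarc}, $U\cap T$ is Euclidean open in $T$. By Baire's theorem some $U_m\cap T$ is Zariski dense in $T$, so it contains a nonempty Zariski open subset of $T$. This contradicts the density of $T\setminus U$ in $T$. Hence $U$ is Zariski open.

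The second set is open by proposition \ref{openjet}. The last assertion follows after a finite \'etale base change.
\end{proof}

\section{Jet schemes of the singularities $FG^n+Q$}

We fix integers $k\geq2$ and $p\geq1$ and we set
\[
n=k+1,\qquad \ell=3kn .
\]
From now on the coordinates of the ambient space $\A^{n+p}$ are $x=(x_1,\ldots,x_n)$ and $w=(w_1,\ldots,w_p)$, and $\fm=(x,w)$. Let $H$ be the vector space of forms of degree $k-2$ in $x$; it has dimension at least $k-1$. For $h\in H$ we put
\[
A=x_1^k+\cdots+x_n^k,\qquad G=A(x)+w_1^3\,h(x),\qquad \fa=(x)^k\,G+\fm^{3k}.
\]
The hypersurface $G=0$ degenerates at $h=0$. Along the arcs which detect this degeneration, the factor $(x)^k$ pushes $G$ into $\fm^{3k}$, so that the resolution of $\fa$ does not see it.

\begin{lem}\label{princ}
There is a sequence of blow-ups $\pi:\cY\to\A^{n+p}\times H$, beginning with that of $\{0\}\times H$, with centers smooth over $H$ and lying above $\{0\}\times H$, such that $\fa\cO_{\cY}$ is invertible and the exceptional divisor
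\[
D=D'+D''+D_0+\cdots+D_k
\]
has simple normal crossings relative to $H$.
\end{lem}
\begin{proof}
We keep the same names for divisors and their strict transforms. Let $D_0$ be the exceptional divisor of the blow-up of the origin, and let $\Lambda\simeq\PP^{p-1}$ be its linear subspace $x=0$. In the chart $x=\tau\xi$, $w=\tau\omega$, where one $\xi_i$ is equal to $1$, we have
\begin{equation}\label{chart0}
\fa=\tau^{2k}\big(A(\xi)+\tau\omega_1^3h(\xi),\ \tau^k\big).
\end{equation}
Near $\Lambda$ we use the charts $x=\tau z$, $w=\tau\lambda$, where one $\lambda_i$ is equal to $1$. There $\Lambda=\{\tau=z=0\}$ and
\[
\fa=\tau^{2k}\big((z)^kg,\ \tau^k\big),\qquad g=A(z)+\tau\lambda_1^3h(z).
\]
We blow up $\Lambda$, with exceptional divisor $D'$, and then $D_0\cap D'$, with exceptional divisor $D''$. We obtain three kinds of charts, where again one $\xi_i$ is equal to $1$.
\begin{enumerate}
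\item[(a)] $z=\tau z'$, with $D'=\{\tau=0\}$. Here $(z)^kg\subset(\tau^{2k-1})$, so $\fa=(\tau^{3k})$.
\item[(b)] $z=\rho\theta\xi$ and $\tau=\rho^2\theta$, with $D''=\{\rho=0\}$ and $D'=\{\theta=0\}$. Here $(z)^kg\subset(\rho^{2k}\theta^{2k-1})$, so $\fa=(\tau^{3k})$.
\item[(c)] $z=\rho\xi$ and $\tau=\rho^2\theta$, with $D''=\{\rho=0\}$ and $D_0=\{\theta=0\}$. Here
\[
\fa=\tau^{2k}\rho^{2k}\big(A(\xi)+\theta\lambda_1^3h(\xi),\ \theta^k\big).
\]
\end{enumerate}
Let $\Gamma$ be the strict transform of $G=0$. At this stage $\fa$ is the product of an invertible ideal and of $I_\Gamma+I_{D_0}^k$. The hypersurface $A=0$ of $\PP^{n-1}$ is smooth. So by (\ref{chart0}) and (c), the divisor $\Gamma+D_0+D''$ has relative simple normal crossings in a neighborhood of $D_0$, which we may take disjoint from $D'$.

For $j=1,\ldots,k$ we now blow up $\Gamma\cap D_{j-1}$, and we call $D_j$ the exceptional divisor. After the $j$-th of these blow-ups, $\fa$ is the product of an invertible ideal and of $I_\Gamma+I_{D_j}^{k-j}$. For $j=k$ it is invertible.
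\end{proof}

Let $1\leq c<n+p$. For $i=1,\ldots,c$, choose general forms $F_i(x)$ of degree $kn$ and $Q_i(x,w)$ of degree $\ell$, independent of $h$. In particular, $A,F_1,\ldots,F_c$ define a simple normal crossing divisor in $\PP^{n-1}$. We consider the family
\[
X_h:\qquad f_i=F_i\,G^{\,n}+Q_i=0,\qquad i=1,\ldots,c .
\]

\begin{prop}\label{fam}
Over a Zariski neighborhood $H^\circ$ of $0\in H$, and in a Zariski neighborhood of $\{0\}\times H^\circ$, the $X_h$ form an equisingular family of isolated complete intersection singularities of codimension $c$, resolved by $\pi$.
\end{prop}
\begin{proof}
The invertible ideal $\fa\cO_{\cY}$ is locally generated by some $x^\alpha G$ with $|\alpha|=k$, or by a monomial of degree $3k$. The $n$-th power of such an element is of the form $FG^n+Q$. So the polynomials of this form generate the line bundle $\fa^n\cO_{\cY}$. Let $\cW$ be the zero scheme of the $f_i$, viewed as sections of this line bundle.

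By Bertini's theorem, over $h=0$ these sections vanish transversally on every intersection of components of $D$. As $D$ is proper over $H$, this remains true over a neighborhood $H^\circ$ of $0$. The locus where $\cW$ is not smooth of codimension $c$ over $H^\circ$ is closed and disjoint from $D$; we remove its image from $\A^{n+p}\times H^\circ$. Then $X_h$ is smooth of codimension $c$ outside the origin. Since $c<n+p$, it is a reduced complete intersection and the family is flat. Its strict transform is $\cW$, and the conditions of definition \ref{equi} hold.
\end{proof}

We now compute the jets of order $\ell-1$. Write an arc centered at the origin as $x=tz(t)$, $w=tu(t)$. Along this arc,
\begin{equation}\label{eqarc}
f_i=t^{2kn}\big(F_i(z)\,g^n+t^{kn}Q_i(z,u)\big),\qquad g=A(z)+t\,u_1^3\,h(z).
\end{equation}
So the inverse image of $(X_h)^0_{\ell-1}$ in the arc space of $\A^{n+p}$ is
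\[
\cZ=\{(z,u)\ ;\ F_i(z)\,g^n\equiv0\bmod t^{kn},\ i=1,\ldots,c\}.
\]
Below, codimensions are taken in the space of all pairs $(z,u)$. Since the $F_i$ have degree $kn$, the set $\cZ$ contains the linear space
\[
C=\{z(0)=0\},
\]
which has codimension $n$.

\begin{prop}\label{comp}
\begin{enumerate}
\item The number of irreducible components of $\cZ$ other than $C$ does not depend on $h$.
\item A component of $\cZ$ which strictly contains $C$ lies in $\{\ord_tg\geq k\}$.
\item The space $C$ is a component of $\cZ$ if and only if $h\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The complement of $C$ in $\cZ$ is the union, for $j=0,\ldots,k$, of the sets
\[
\cZ_j=\{z(0)\neq0,\ \ \ord_tg\geq j,\ \ \ord_tF_i(z)\geq n(k-j)\text{ for all }i\}.
\]
Let $V_j\subset\PP^{n-1}$ be the smooth, possibly empty, variety defined by $A=0$ if $j>0$, together with $F_1=\cdots=F_c=0$ if $j<k$. The conditions on the constant terms say that $[z(0)]\in V_j$.

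Write $z=\sum z^{(r)}t^r$. For $r\geq1$, the coefficients of $t^r$ in $g$ and in $F_i(z)$ are $dA_{z(0)}(z^{(r)})$ and $(dF_i)_{z(0)}(z^{(r)})$, up to terms which involve only coefficients of $z$ and $u$ of degree $<r$. The differentials of the equations of $V_j$ are independent. Hence $\cZ_j$ is an iterated affine bundle over the punctured cone on $V_j$. Its components correspond to those of $V_j$ and have codimension $j+cn(k-j)$. At their generic points, $\ord_tg=j$ and $\ord_tF_i(z)=n(k-j)$. These orders vary in opposite directions with $j$, so no component of $\cZ_j$ lies in the closure of $\cZ_{j'}$ for $j'\neq j$. The number we want is therefore the total number of components of $V_0,\ldots,V_k$.

(2) Such a component is the closure of a component of some $\cZ_j$, and its codimension is less than $n$. This forces $j=k$.

(3) On $C$ we can write $z=tz'$, and then
\[
g=t^{k-1}u_1^3\,h(z')+t^kA(z').
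\]
If $h\neq0$, the order of $g$ at the generic point of $C$ is $k-1$, and $C$ is a component by (2). If $h=0$, we have $C\subset\{\ord_tA(z)\geq k\}\subset\cZ$. The middle set is defined by $k$ equations, so by Krull's theorem all its components have codimension at most $k<n$. Hence $C$ is not a component.
\end{proof}

\begin{theo}\label{jets}
Let $B$ be a smooth irreducible affine variety and let $T\neq\emptyset$ be the common zero set of $r\geq1$ regular functions on $B$. Let $e\geq r+3$ and $1\leq d<e$. Over a Zariski neighborhood of $T$, there is an equisingular family of isolated complete intersection singularities $X_b\subset\A^e$ of dimension $d$, and there are integers $m$ and $N$, such that $(X_b)^0_m$ has $N$ irreducible components for $b\in T$ and $N+1$ for $b\notin T$.
\end{theo}
\begin{proof}
Take $k=e-2$, $p=1$, $c=e-d$ and $m=\ell-1$. Since $\dim H\geq k-1\geq r$, the $r$ functions define a morphism $B\to H$ for which $T$ is the inverse image of $0$. Pull back the family of proposition \ref{fam} and apply proposition \ref{comp}.
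\end{proof}

\begin{ex}
For $k=2$ and $p=c=1$ we obtain the family (\ref{first}). The varieties $V_0$, $V_1$, $V_2$ are a smooth plane sextic, twelve points and a smooth conic. So $N=14$ and $m=17$.
\end{ex}

\begin{cor}
For $e\geq4$ and $1\leq d<e$, the graph of the irreducible components of the jet schemes centered at the origin is not constant in equisingular families of $d$-dimensional isolated complete intersection singularities in $\A^e$.
\end{cor}

\begin{rem}
For $p=1$ and $h\neq0$, the additional component has codimension $2n+1$ in $\A^e_{\ell-1}$, whereas the jets centered at smooth points have codimension $c\ell>2n+1$. So it is also a component of the whole jet scheme $(X_h)_{\ell-1}$.
\end{rem}

\section{Arc spaces of the hypersurfaces $FG^n+Q$}

We keep the notations of section four, with $c=1$ and $p\geq2$, and we drop the index $i$. Thus $X_h$ is a hypersurface of dimension $n+p-1\geq4$, with resolution $W_h$ for $h\in H^\circ$. Put $Q_0(w)=Q(0,w)$. As $Q$ is general, $Q_0$ defines a smooth hypersurface of $\Lambda=\PP^{p-1}$, and $w_1\,\partial Q_0/\partial w_p$ vanishes on none of its components.

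In the chart (a), the restriction of $f/\tau^\ell$ to $D'$ is $Q_0(\lambda)$. So the components of $D'\cap W_h$ correspond to those of $\{Q_0=0\}\subset\Lambda$, and outside $D''$ they are $\A^n$-bundles over them, with fiber coordinates $z'=x/\tau^2$.

\begin{prop}\label{jump}
Let $E$ be a component of $D'\cap W_h$. Then $E$ is a Nash divisor if and only if $h\neq0$. If $h=0$ and $E^*$ is a divisor over the origin such that $N_E\subset N_{E^*}$, then $\ord_{E^*}A(x)\geq2k$.
\end{prop}
\begin{proof}
By (\ref{eqarc}), the space $(X_h)^0_\infty$ is defined by
\begin{equation}\label{arcs}
F(z)\,g^n+t^{kn}Q(z,u)=0 .
\end{equation}
Let $\Omega$ be its open subset where $(\partial Q/\partial w_p)(z(0),u(0))\neq0$. The series $u_p$ does not occur in $F(z)g^n$. Let $C\subset\cZ$ be the spaces of section four in the variables $z,u_1,\ldots,u_{p-1}$.

The coefficients of (\ref{arcs}) of degree less than $kn$ are the equations of $\cZ$. The coefficient of $t^{kn}$ is
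\[
\varphi+Q(z(0),u(0)),
\]
where $\varphi$ is the coefficient of $t^{kn}$ in $F(z)g^n$. On $\Omega$ this is an \'etale equation for $u_p(0)$, and the remaining equations express the higher coefficients of $u_p$, one after the other, as regular functions. So forgetting $u_p$ gives a morphism $\Omega\to\cZ$ which is the product of an \'etale morphism of schemes of finite type with the identity of an infinite dimensional affine space. In particular, a point of $\Omega$ is the generic point of a component if and only if its image in $\cZ$ is.

On $C$ we have $\ord_tF(z)\geq kn$ and $\ord_tg\geq1$, so $\varphi=0$. The inverse image of $C$ is therefore defined by $z(0)=0$ and $Q_0(u(0))=0$. Its components correspond to those of $\{Q_0=0\}\subset\Lambda$, and each of them dominates $C$. Let $\Omega_E$ be the one which corresponds to $E$. It contains the generic arc of $N_E$. Conversely, an arc of $\Omega_E$ has $\ord_tw=1$ and $\ord_tx\geq2$, so its lift is centered in a chart (a), on $E$. Hence $N_E=\overline{\Omega_E}$, and the first assertion follows from proposition \ref{comp} (3).

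Now let $h=0$ and $N_E\subset N_{E^*}$. The generic arc of $N_{E^*}$ is in $\Omega$, and its image lies on a component of $\cZ$ containing $C$. By proposition \ref{comp}, $\ord_tA(z)\geq k$ along this arc, that is $\ord_tA(x)\geq2k$.
\end{proof}

Until theorem \ref{nash} we take $p=2$. Then $D'\cap W_h$ has $\ell$ components, one for each root of the binary form $Q_0$.

\begin{prop}\label{others}
After shrinking $H^\circ$ around $0$, all the components of $D_j\cap W_h$, $0\leq j\leq k$, and of $D''\cap W_h$ are Nash divisors, for every $h\in H^\circ$. The components of $D_j\cap W_h$ correspond to those of $V_j$, and $D''\cap W_h$ is irreducible.
\end{prop}
\begin{proof}
\textbf{The divisors $D_j$.} By transversality, every component of $D_j\cap W_h$ meets the complement $D_j^\circ$ in $D_j$ of the other components of $D$. Along $D_j^\circ$ the ideals $\fm$ and $(x)$ both define $D_j$, and $G$ has order $k+j$. The map $[x]:D_j^\circ\to\PP^{n-1}$ is a locally trivial fibration with irreducible fibers over $\{A\neq0\}$ if $j=0$, and over $\{A=0\}$ if $j>0$.

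If $j<k$, then $\fa=(x)^kG$ along $D_j^\circ$, and $Q$ vanishes on $D_j$ as a section of $\fa^n\cO_{\cY}$. So $D_j^\circ\cap W_h$ is the inverse image of $\{F=0\}$. If $j=k$, we use the coordinates of (\ref{chart0}) and $\eta=G/\tau^{2k}$. Then $D_k^\circ\cap W_h$ is given by
\[
A(\xi)=0,\qquad F(\xi)\,\eta^n+Q(\xi,\omega)=0 .
\]
This is irreducible by Eisenstein's criterion, because on the irreducible variety $\{A=0\}$ the divisor of $Q$ is reduced and has no component in common with that of $F$. In both cases, the components $E$ of $D_j\cap W_h$ correspond under $[x]$ to the components of $V_j$.

The image of $E$ in the first exceptional divisor $\PP^{n+1}$ is the cone with vertex $\Lambda$ over a component of $V_j$. Since $Q_0\neq0$, the form $Q$ does not vanish on this cone, so that $\ord_EQ=\ell$; for $j=k$ this also shows that $\eta$ does not vanish on $E$. From $FG^n=-Q$ we get
\[
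\ord_E(x)=1,\qquad\ord_EG=k+j,\qquad\ord_EF=n(2k-j).
\]
Suppose that $N_E\subset N_{E^*}$ for an exceptional divisor $E^*$ of $W_h$. The ideal $(x)$ has order at least $2$ along $D'$ and $D''$, so by (\ref{val}) we have $E^*\subset D_{j^*}$ for some $j^*$. Applying (\ref{val}) to $G$ and to $F$ gives $j^*=j$. The direction $[z(0)]\in\PP^{n-1}$ is a morphism on the open set of arcs with $z(0)\neq0$. So $E$ and $E^*$ correspond to the same component of $V_j$, and $E=E^*$. Hence $E$ is a Nash divisor.

\medskip
\textbf{The divisor $D''$.} For $h=0$, in the chart (c) with $\lambda=(1,\lambda_2)$ and $\xi_1=1$, the variety $E=D''\cap W_0$ has the equation
\[
F(\xi)A(\xi)^n+\theta^{kn}Q_0(\lambda)=0 .
\]
It is irreducible by Eisenstein's criterion at the prime $F$. No component of $E$ is missed by this chart, since $E$ is a general member of a base point free system. By smoothness and properness, $D''\cap W_h$ is irreducible for all $h\in H^\circ$. In view of \cite{LR} and of theorem \ref{open}, it is enough to show that $E$ is not uniruled.

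Setting $y=\theta^k/A(\xi)$, we get a dominant generically finite rational map from $E$ to the variety $Q_0(\lambda)y^n+F(\xi)=0$. By $y=y_1/y_2$, the latter is birational to the quotient of $M_1\times M_2$ by the diagonal action of the $n$-th roots of unity, where
\[
M_1:\ y_1^n=-F(\xi),\qquad M_2:\ y_2^n=Q_0(\lambda)
\]
are smooth projective cyclic covers of $\PP^{n-1}$ and of $\PP^1$. The form $d\xi_2\wedge\cdots\wedge d\xi_n/y_1^{n-1}$ is regular on $M_1$, because $(n-1)k\geq n$. The form $d\lambda_2/y_2$ is regular on $M_2$, because $n\geq2$ and $\ell/n\geq2$. Their product is invariant. It therefore descends to a nonzero regular canonical form on a smooth projective model of the quotient, which we pull back to $E$. So $E$ has positive geometric genus and is not uniruled.
\end{proof}

It remains to show that the divisors which are lost at $h=0$ are still essential.

\begin{lem}\label{lines}
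There is no nonzero vector $y\in\C(z_1,\ldots,z_n)^n$ such that $A(z+sy)=A(z)$ identically in $s$.
\end{lem}
\begin{proof}
With $\beta_i=y_i/z_i$, the condition reads
\begin{equation}\label{power}
\sum_{i=1}^nz_i^k\beta_i^j=0,\qquad j=1,\ldots,k .
\end{equation}
Let $U\subset\A^n$ be the open set where no nonempty partial sum of the $z_i^k$ vanishes, and let $\mathcal I\subset U\times\PP^{n-1}$ be defined by (\ref{power}). If, at a point of $\mathcal I$, the $\beta_i$ took at most $k$ distinct nonzero values, then by Vandermonde's determinant some partial sum would vanish. Since $n=k+1$, the $\beta_i$ are distinct and nonzero. The Jacobian matrix of (\ref{power}) with respect to $\beta$ then has rank $k$. So $\mathcal I\to U$ is finite \'etale, of degree $k!>1$ by B\'ezout's theorem.

For distinct nonzero $\beta_i$, the nonzero solutions of (\ref{power}) are given by
\[
z_i^k=\frac{\alpha}{\beta_i\prod_{j\neq i}(\beta_i-\beta_j)},\qquad i=1,\ldots,n,
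\]
with $\alpha\neq0$. The $i$-th right hand side has a simple pole along $\beta_i=0$, and the other ones have order zero there. They are thus independent modulo $k$-th powers in $\C(\alpha,\beta)^*$, and by Kummer theory $\mathcal I$ is irreducible. Hence $\mathcal I\to U$ has no rational section.
\end{proof}

The next proof starts from the factoriality of the singularity, as do the proofs of essentiality in \cite{dF} and \cite{JK}.

\begin{prop}\label{ess}
Every component $E$ of $D'\cap W_0$ is essential.
\end{prop}
\begin{proof}
We have $\ord_Ew_1=1$, and the function field of $E$ is $\C(z')$, where $z'=x/w_1^2$. Suppose that the center $Z$ of $E$ on some resolution $\widetilde X\to X_0$ is not a component of the fiber over $0$. An isolated hypersurface singularity of dimension at least $4$ is factorial \cite[XI.3.14]{SGA}, so this fiber has pure codimension one. Hence $Z$ has codimension $r\geq2$ and lies in a prime divisor $E^*$ over $0$. The generic arc of $N_E$ lifts to an arc centered on $Z\subset E^*$, so $N_E\subset N_{E^*}$.

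Let $\cO$ be the local ring of $\widetilde X$ at the generic point of $Z$. Its residue field $L$ is a subfield of $\C(z')$, of transcendence degree $n+1-r$. A local equation of $E^*$ divides $w_1$ and the $x_i$ in $\cO$. Since $\ord_Ew_1=1$, the function $w_1$ is itself such an equation, and it is part of a regular system of parameters $w_1,v_2,\ldots,v_r$ of $\cO$. By proposition \ref{jump}, $A(x)/w_1^{2k}\in\cO$. Taking residues along $E$, we get
\begin{equation}\label{inL}
A(z')\in L .
\end{equation}

The functions $x_i/w_1$ are in $\cO$ and have positive order along $E$. So they are $\cO$-linear combinations of $w_1,v_2,\ldots,v_r$. Let $\theta_j\in\C(z')$ be the residue of $v_j/w_1$ along $E$. Dividing by $w_1$ and taking residues gives
\[
z'=y_1+\theta_2\,y_2+\cdots+\theta_r\,y_r,\qquad y_1,\ldots,y_r\in L^n .
\]
As $\C(z')$ has transcendence degree $r-1$ over $L$, the $\theta_j$ are algebraically independent over $L$, and $y_2\neq0$. By (\ref{inL}), $A(y_1+\sum\theta_jy_j)$ is a constant polynomial in the $\theta_j$. Replacing $\theta_2$ by $\theta_2+s$, we obtain $A(z'+sy_2)=A(z')$. This contradicts lemma \ref{lines}.
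\end{proof}

\begin{theo}\label{nash}
Let $B$ be a smooth irreducible affine variety, let $T\neq\emptyset$ be the common zero set of $r\geq1$ regular functions on $B$, and let $d\geq r+3$. Over a Zariski neighborhood of $T$, there is a family of isolated hypersurface singularities $X_b$ of dimension $d$ such that:
\begin{enumerate}
\item the family has a simultaneous embedded resolution and is Whitney equisingular;
\item for every $b$, the essential divisors of $X_b$ are exactly the exceptional divisors of $W_b\to X_b$;
\item for $b\notin T$, the Nash map of $X_b$ is bijective;
\item for $b\in T$, it misses exactly $3(d-1)(d-2)$ essential divisors.
\end{enumerate}
\end{theo}
\begin{proof}
Take $k=d-2$ and $p=2$, so that $X_h$ has dimension $d$ and $\ell=3(d-1)(d-2)$. Every essential divisor is an exceptional divisor of $W_h$. For $h\neq0$, all of these are Nash divisors by propositions \ref{jump} and \ref{others}, and hence essential. For $h=0$, the only ones which are not Nash divisors are the $\ell$ components of $D'\cap W_0$, and they are essential by proposition \ref{ess}. We pull the family back to $B$ as in the proof of theorem \ref{jets}. The first assertion follows from proposition \ref{fam} and remark \ref{whit}.
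\end{proof}

\begin{ex}
For $d=4$ the family is
\[
F(x_1,x_2,x_3)\,(x_1^2+x_2^2+x_3^2+b\,w_1^3)^3+Q(x_1,x_2,x_3,w_1,w_2)=0,
\]
with $\deg F=6$ and $\deg Q=18$. The divisors $D_0,D_1,D_2,D'',D'$ cut out $1,12,1,1,18$ divisors on $W_b$. All $33$ are essential, and the last $18$ are Nash divisors if and only if $b\neq0$.
\end{ex}

\begin{cor}\label{rat}
There are equisingular families of rational isolated hypersurface singularities in which the number of irreducible components of $(X_b)^0_\infty$ is not constant.
\end{cor}
\begin{proof}
Take $p>\ell$. The map $x:X_h\to\A^n$ is flat at the origin, because $X_h$ is Cohen--Macaulay and the fiber $\{Q_0=0\}$ has dimension $p-1$. This fiber is the cone over a smooth hypersurface of degree $\ell<p$ in $\PP^{p-1}$, so it has a rational singularity. By Elkik's theorem \cite{E}, so has $X_h$. By theorem \ref{open}, the Nash divisors of $X_0$ remain Nash divisors for $h$ near $0$. By proposition \ref{jump}, there is at least one more for $h\neq0$.
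\end{proof}

\end{document}
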